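\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\TwOp}{TwOp}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}
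\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Twisted arrow categories, $\infty$-operads and localizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any $\infty$-operad $\cO$ and any $\cO$-algebra $A$ in spaces we show that the derived twisted arrow category of $A$ is the $\infty$-localization of $\Tw(\cO)/A$ by the upper morphisms, and that $\Tw(\cO)$ is the $\infty$-localization of $\Omega/\cO$ by the boundary preserving morphisms. This removes the discreteness and decomposability assumptions from Burkin's localization theorem. For set-operads with a chain condition and with at most one constant of each colour we give a necessary and sufficient condition for the localizations to be the ordinary twisted arrow categories. Every small $\infty$-category arises as such a localization from some set-operad. In particular, these localizations need not be $(2,1)$-categories.
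\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

To an algebra $A$ over a set-operad $P$ Burkin (\cite{Bur}) attaches a sequence of categories
\[\Omega/(P,A)\longrightarrow \Tw(P)/A\xrightarrow{\ ev\ }\Tw_P(A).\tag{Alg}\label{seq:alg}\]
Their objects are, respectively, trees of operations applied to elements of $A$, single operations applied to elements of $A$, and elements of $A$. He proves that $ev$ is the $\infty$-localization by the \emph{upper} morphisms if $P$ is \emph{canonically decomposable}, and that this fails for the operad of properads. We identify the localization for all operads and all algebras, discrete or not.

Let $\cO$ be an $\infty$-operad, $A$ be an $\cO$-algebra in spaces, and $\cO_A$ be the Baez--Dolan plus construction of $A$. The \emph{derived twisted arrow operad} of $A$ is the Boardman--Vogt tensor product $\cO_A\otimes\mathbb{E}_0$. Its algebras are the $\cO$-algebras that have $A$ as a specified retract. Its underlying $\infty$-category $\Tw^h_\cO(A)$ belongs to a sequence
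\[\Omega/\cO_A\longrightarrow \Tw(\cO)/A\longrightarrow\Tw^h_\cO(A).\tag{Alg$_\infty$}\label{seq:infty}\]
For every $\cO$ and every $A$ both functors are $\infty$-localizations, by the boundary preserving and by the upper morphisms respectively (\textbf{Theorem~\ref{thm:algebras}}). This follows from a statement about arbitrary dendroidal spaces, with no Segal condition (\textbf{Theorem~\ref{thm:dendroidal}}). As a consequence, single-object Segal presheaves over $\Tw(\cO)$ are $\cO$-algebras, and 2-Segal presheaves are culf maps of $\infty$-operads into $\cO$ (\textbf{Corollary~\ref{cor:segal}}).

\medskip

For a set-operad $P$ and an algebra $A$ in sets, the category $\Tw_P(A)$ is the homotopy category of $\Tw^h_P(A)$. We ask when nothing is lost in passing from \eqref{seq:infty} to \eqref{seq:alg}. Assume that $P$ is \emph{well-founded}, a chain condition that holds for instance if all unary operations are invertible, and that $P$ has at most one constant of each colour. Then $ev$ is the $\infty$-localization for all $A$ \emph{if and only if} the suboperad $P_{>0}$ of operations of positive arity is canonically decomposable (\textbf{Theorem~\ref{thm:criterion}}). This condition is strictly weaker than canonical decomposability of $P$. With more constants, the same criterion applies to the algebras in which the constants remain distinct. The criterion becomes false if either restriction is dropped, and we do not classify the remaining operads.

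In general the localization can be anything. Every small $\infty$-category is the $\infty$-localization of $\Tw(P)$ by the upper morphisms, for some set-operad $P$ (\textbf{Theorem~\ref{thm:realization}}). Thus the description of the localization as a $(2,1)$-category in \cite[Theorem 4.4]{Bur} has to be corrected, see Remark~\ref{rem:correction}, and no other truncation can replace it.

\paragraph{Related works.}
The closest work is \cite{Bur}. Besides the results above, it contains the discrete case of Corollary~\ref{cor:segal}, a computation of the hammock localization of $\Tw(P)/A$ that agrees with Proposition~\ref{prop:maps}, and the simplicial object that we use to define $\Tw(\cO)$. The case of the commutative operad, where the first localization is $\Omega\to\Gamma$, goes back to Boavida de Brito and Moerdijk and to Walde (\cite{BM,Wal}). Twisted arrow $\infty$-categories of simplicial operads were introduced by Hoang (\cite{Hoa}). We do not use that model.

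For simplicial spaces, Hackney and Kock identified culf maps with right fibrations over the edgewise subdivision (\cite{HK}). Riva recently described the twisted arrow category of an $\infty$-category as a localization of its category of simplices, and as a colimit of posets of intervals (\cite{Riv}). Theorem~\ref{thm:dendroidal}(1) and Corollary~\ref{cor:culf} extend these results from linear trees to all trees. Reduction to representable presheaves is a known way to prove localization theorems. It is used by Stevenson (\cite{Ste}), and by Pratali (\cite{Pra}), who recovers an $\infty$-operad as an \emph{operadic} localization of an operad of dendrices.

Canonical decomposability resembles tameness of polynomial monads (\cite{BB}), and condition (b) of Theorem~\ref{thm:criterion} resembles quasi-tameness (\cite{BDW}). The proof of necessity in that theorem uses Newman's diamond argument (\cite{New}) and a splitting of homology in the style of Davis (\cite{Dav}).

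\paragraph{Structure of the paper.}
In Section~\ref{sec:prelim} we state the known facts that we use. In Section~\ref{sec:def} we define the twisted arrow $\infty$-categories and compute their mapping spaces. In Section~\ref{sec:loc} we prove the localization theorems and apply them to Segal presheaves. In Section~\ref{sec:set} we prove the criterion and the realization theorem for set-operads. Appendix~\ref{sec:app} contains formal properties of localizations.

\paragraph{Notation and conventions.}
Operads are small, coloured and symmetric. A \emph{constant} is an operation of arity $0$. Limits, colimits and localizations are taken in the $\infty$-categorical sense. Presheaves and algebras take values in spaces, except that in Section~\ref{sec:discrete} and Sections~\ref{sec:compare}--\ref{sec:examples} algebras take values in sets. We write $\cC/F$ for the category of elements of a presheaf $F$, $|\cC|$ for the classifying space, and $*$ for the terminal algebra. A space is \emph{discrete} if its components are contractible. The numbering of statements in \cite{Bur} is that of the arXiv version.

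\section{Preliminaries}\label{sec:prelim}

We recall trees, $\infty$-operads, and the categories of the sequence \eqref{seq:alg}.

\subsection{Trees}

We identify an object $T$ of the dendroidal category $\Omega$ with the operad it generates and with the presheaf it represents. The operations of $T$ are the subtrees of $T$, single edges included, with an order on leaves. The edge is denoted by $\eta$, and the corolla with $n$ leaves by $C_n$.

A morphism of trees is \emph{root preserving} if it sends the root to the root. It is \emph{active}, or boundary preserving, if it also sends leaves bijectively to leaves. Every tree receives an active morphism from a corolla. Any $f:S\to T$ factors as an active morphism followed by the inclusion of a subtree $\im f$, and $\im f$ is the smallest subtree through which $f$ factors.

Let $\Sub(T)$ be the poset of subtrees of $T$. Let $E(T)$ be the poset of edges, with $e\leq e'$ if $e'$ lies on the path from $e$ to the root. There are functors, natural in $T$,
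\begin{equation}\label{eq:trees}
\Omega/T\xrightarrow{\ \im\ }\Sub(T)\xrightarrow{\ \mathrm{root}\ }E(T).
\end{equation}

\subsection{\texorpdfstring{$\infty$}{Infinity}-operads}

A dendroidal space $X\in\Psh(\Omega)$ is \emph{Segal} if $X(R\cup_eS)\simeq X(R)\times_{X(\eta)}X(S)$ for every grafting of trees. The fibres of $X(C_n)\to X(\eta)^{n+1}$ are the spaces of operations $X(c_1,\dots,c_n;c_0)$. A map $Y\to X$ is a \emph{left fibration} if, for each tree $T$ with set of leaves $\ell$, the map $Y(T)\to X(T)\times_{X(\eta)^\ell}Y(\eta)^\ell$ is an equivalence.

The symmetric monoidal envelope $\Env(\cO)$ has finite lists $x=(x_1,\dots,x_n)$ of colours as objects. A morphism $f:x\to y$ is a map of the index sets together with, for each $j$, an operation $f_j$ from the colours in the fibre over $j$ to $y_j$. We call $f_j$ the \emph{components} of $f$. An algebra $B$ gives a functor $x\mapsto B^x=\prod_iB(x_i)$ on $\Env(\cO)$. A \emph{coloured space} is a space $V$ over the space of colours, and $V^x$ is the corresponding product of its fibres. It is a \emph{coloured set} if $V$ is discrete.

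We use the following facts.
\begin{itemize}
\item[(F1)] The nerve $N\cO(T)=\Map(T,\cO)$ identifies $\infty$-operads with the reflective subcategory of complete Segal dendroidal spaces. For a set-operad $P$, the reflection of the strict nerve $N_dP(T)=\Hom(T,P)$ is $NP$. The map $N_dP\to NP$ is an equivalence on spaces of operations and is surjective on components of the space of colours (\cite{CM,HM}).

\item[(F2)] The $\infty$-category $\Alg_\cO$ is equivalent to that of left fibrations over $N\cO$. An algebra $A$ corresponds to the nerve of an $\infty$-operad $\cO_A$. The colours of $\cO_A$ are the points of $A$, and $\cO_A(a_1,\dots,a_n;b)$ is the space of operations $p$ with a path $p(a_1,\dots,a_n)\simeq b$. In particular, $\Alg_{\cO_A}\simeq\Alg_\cO/A$ (\cite{Heu,BM}, \cite[\S2.4.1--2.4.2]{HA}).

\item[(F3)] The functor $-\otimes\mathbb{E}_0$ is the reflection onto \emph{unital} $\infty$-operads, those with contractible spaces of constants. Algebras over $\cO\otimes\mathbb{E}_0$ are $\cO$-algebras with a map from $*$. Every $\infty$-category $\cC$ underlies a unital $\infty$-operad $\cC^\amalg$ with $\cC^\amalg(c_1,\dots,c_n;d)=\prod_i\Map(c_i,d)$. Maps from a unital $\infty$-operad to $\cC^\amalg$ are the same as functors from its underlying $\infty$-category to $\cC$ (\cite[\S2.1.3, \S2.3.1, \S2.4.3]{HA}).

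\item[(F4)] The free algebra on a coloured space $V$ is
\[F(V)(d)=\colim_{x\in\Env(\cO)^{\simeq}}\cO(x;d)\times V^x.\]
Sifted colimits of algebras are computed on underlying spaces, and every algebra is a geometric realization of free algebras (\cite[\S3.1.3, \S3.2.3, \S4.7.3]{HA}).
\end{itemize}

For a presheaf $M$ over $\Env(\cO)$ and an algebra $B$ we put
\[M\otimes B=\colim_{(x,m)\in\Env(\cO)/M}B^x.\]
This construction preserves colimits in $M$ and sifted colimits in $B$. For the presheaf $h_x$ represented by $x$ we have $h_x\otimes B=B^x$.

\subsection{The discrete case}\label{sec:discrete}

The following definitions are from \cite{Bur}. Let $P$ be a set-operad. The objects of $\Tw(P)$ are the operations of $P$. A morphism from $p\in P(c_1,\dots,c_n;c_0)$ to $q\in P(d_1,\dots,d_m;d_0)$ consists of a map $\varphi:\{1,\dots,m\}\to\{0,\dots,n\}$, a \emph{lower vertex} $q_0\in P(c_0,d_{\varphi^{-1}(0)};d_0)$, and \emph{upper vertices} $q_j\in P(d_{\varphi^{-1}(j)};c_j)$ for $j\geq1$. It is required that $q$ is the composite $q_0\circ_1(p\circ(q_1,\dots,q_n))$, with inputs arranged by $\varphi$. The morphism is \emph{upper} if $q_0$ is an identity. The twisted arrow category of the terminal operad is Segal's category $\Gamma$.

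For a tree $T$ there is at most one morphism between two objects of $\Tw(T)$, and it exists exactly when the first subtree lies in the second. So $\Tw(T)\to\Sub(T)$ is a natural equivalence. Upper morphisms correspond to inclusions of subtrees with the same root.

For colours $c,d$ let $M_{c,d}=P(c,-;d)$, a presheaf over $\Env(P)$. We write $m\cdot f$ for the result of substituting the components of $f$ into the inputs of $m$ other than the first. The operad $P$ is \emph{canonically decomposable} if every $M_{c,d}$ is a coproduct of representable presheaves. In other words, there is a set of \emph{generators} $q$ such that every operation of positive arity is uniquely of the form $q\cdot f$.

Let $A$ be a $P$-algebra, $a\in A(c)$ and $b\in A(d)$. Denote by $\cE_A(a,b)$ the category of pairs $(m;\vec a)$ with $m\in M_{c,d}(x)$, $\vec a\in A^x$ and $m(a,\vec a)=b$. Its morphisms are
\[f:(m\cdot f;\vec a)\to(m;f(\vec a)),\qquad f\in\Env(P).\]
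This is the opposite of a Hom-category of Burkin's 2-category $\mathbb{T}_P(A)$. The objects of $\Tw_P(A)$ are the elements of $A$, the set of morphisms from $a$ to $b$ is $\pi_0\cE_A(a,b)$, and composition is substitution into the first input. We have $\Tw(P)/A=\Tw(P_A)$ and $\Tw_P(A)=\Tw_{P_A}(*)$. The functor $ev$ sends an operation of $P_A$ to its output colour, and a morphism to the class of its lower vertex.

\section{Twisted arrow \texorpdfstring{$\infty$}{infinity}-categories}\label{sec:def}

We construct the last two terms of \eqref{seq:infty}. Both come from colimit preserving functors on dendroidal spaces.

\subsection{Dendroidal spaces}

To a $k$-simplex $\sigma=(n_0\to\dots\to n_k)$ of the nerve of $\Gamma$ attach a tree $T_\sigma$ as follows. Start from $C_{n_0}$. For each arrow $\varphi$ of $\sigma$ in turn, graft upper vertices on all leaves and a lower vertex under the root, with the new leaves distributed by $\varphi$. Then
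\[N_k\Tw(P)=\coprod_{\sigma\in N_k\Gamma}\Hom(T_\sigma,P),\]
naturally in the set-operad $P$. By the Yoneda lemma $\sigma\mapsto T_\sigma$ is a functor $\Delta/\Gamma\to\Omega$. This is the functor of \cite[Appendix C]{Bur}.

\begin{definition}
For a dendroidal space $X$ let $\sd X$ be the simplicial space with $(\sd X)_k=\coprod_{\sigma\in N_k\Gamma}X(T_\sigma)$. The \emph{twisted arrow $\infty$-category} $\Tw(X)$ is the reflection of $\sd X$ into complete Segal spaces. We write $\Tw(\cO)=\Tw(N\cO)$ and $\Omega/\cO=\Omega/N\cO$.
\end{definition}

The functor $\Tw$ preserves colimits of dendroidal spaces, and $\Tw(N_dP)=\Tw(P)$.

\begin{proposition}\label{prop:segal}
If $X$ is Segal, then $\sd X$ is a Segal space. For $p\in X(c_1,\dots,c_n;c_0)$ and $q\in X(d_1,\dots,d_m;d_0)$ the space $\Map_{\Tw(X)}(p,q)$ is the fibre over $q$ of the map
\[\coprod_\varphi X(c_0,d_{\varphi^{-1}(0)};d_0)\times\prod_{j=1}^nX(d_{\varphi^{-1}(j)};c_j)\longrightarrow X(d_1,\dots,d_m;d_0)\]
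given by composition with $p$. For a set-operad $P$ the functor $\Tw(N_dP)\to\Tw(NP)$ is an equivalence.
\end{proposition}
\begin{proof}
Let $\sigma$ be a $k$-simplex, $\sigma'$ its face on the vertices $0,\dots,k-1$, and $\tau$ its last edge. Put $n=n_{k-1}$. The trees $T_\sigma$ and $T_\tau$ are obtained from $T_{\sigma'}$ and $C_n$ by grafting the same $n+1$ corollas. The map $T_\tau\to T_\sigma$ is the identity on these corollas and restricts to the active map $C_n\to T_{\sigma'}$. If $Z$ is the product of the values of $X$ on these corollas, then
\[X(T_\sigma)\simeq X(T_{\sigma'})\times_{X(\eta)^{n+1}}Z,\qquad X(T_\tau)\simeq X(C_n)\times_{X(\eta)^{n+1}}Z.\]
Thus $X(T_\sigma)\simeq X(T_{\sigma'})\times_{X(C_n)}X(T_\tau)$, and $\sd X$ is Segal.

Completion of a Segal space is fully faithful and essentially surjective (\cite{Rez}). So $\Map(p,q)$ is the fibre of $\coprod_\varphi X(T_\varphi)\to X(C_n)\times X(C_m)$ over $(p,q)$. Each edge of $T_\varphi$ is either an edge of the middle corolla or an outer edge, and not both. The formula now follows from the Segal condition. By the formula and (F1), the functor $\Tw(N_dP)\to\Tw(NP)$ is fully faithful. It is essentially surjective, since (F1) implies that $N_dP(C_n)\to NP(C_n)$ is surjective on components.
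\end{proof}

\subsection{Algebras}

\begin{definition}
For an $\infty$-operad $\cQ$ let $L\cQ$ be the underlying $\infty$-category of $\cQ\otimes\mathbb{E}_0$. For an $\cO$-algebra $A$ the \emph{derived twisted arrow operad} is $\TwOp^h_\cO(A)=\cO_A\otimes\mathbb{E}_0$, and the \emph{derived twisted arrow category} is $\Tw^h_\cO(A)=L\cO_A$.
\end{definition}

By (F2) and (F3), the algebras over $\TwOp^h_\cO(A)$ are the factorizations $A\to B\to A$ of the identity. This is the homotopy invariant form of the property of twisted arrow operads in \cite[\S2.1]{Bur}. For a dendroidal space $X$ we write $LX$ for the value of $L$ on the reflection of $X$ into $\infty$-operads.

\begin{lemma}\label{lem:L}
The functor $L$ is left adjoint to $\cC\mapsto\cC^\amalg$. Hence it preserves colimits of $\infty$-operads and of dendroidal spaces. For trees there is a natural equivalence $LT\simeq E(T)$.
\end{lemma}
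\begin{proof}
By (F3) we have $\Map(\cQ,\cC^\amalg)\simeq\Map(\cQ\otimes\mathbb{E}_0,\cC^\amalg)\simeq\Map(L\cQ,\cC)$.

The map $T\to E(T)^\amalg$ that is the identity on colours is natural in $T$. It induces a map of dendroidal spaces $\Map(E(T),\cC)\to\Map(T,\cC^\amalg)$. The target is Segal by (F1). The source is Segal because $E(T)$ is the free $\infty$-category on the graph with an arrow from each input of each vertex to the output of that vertex. On $\eta$ and on corollas the map is an equivalence, by the description of the operations of $\cC^\amalg$.
\end{proof}

\begin{proposition}\label{prop:maps}
For colours $a,b$ of an $\infty$-operad $\cQ$ we have
\[\Map_{L\cQ}(a,b)\simeq\colim_{x\in\Env(\cQ)^{op}}\cQ(a,x;b).\]
For a set-operad $P$ and an algebra $A$ in sets, the mapping spaces of $\Tw^h_P(A)$ are the spaces $|\cE_A(a,b)|$.
\end{proposition}
\begin{proof}
Let $M=\cQ(a,-;b)$, and let $t$ be a generator of colour $a$. The commutative monoid $\mathbb{N}$ is an algebra over every operad. For a $\cQ$-algebra $B$ consider the map $B\sqcup F(t)\to\mathbb{N}$ that sends $B$ to $0$ and $t$ to $1$. Let $D(B)$ be its fibre over $1$ in colour $b$. The functor $D$ preserves sifted colimits. Applying operations to $t$ and to points of $B$ gives a natural map $\theta_B:M\otimes B\to D(B)$.

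Let $B=F(V)$, so that $B\sqcup F(t)=F(V\sqcup\{t\})$. By (F4) the composite
\[\colim_{x\in\Env(\cQ)^\simeq}M(x)\times V^x\longrightarrow M\otimes F(V)\xrightarrow{\ \theta\ }D(F(V))\]
is an equivalence. The first map is an equivalence for every presheaf $M$. Indeed, both of its sides preserve colimits in $M$, and for $M=h_y$ it is the product of the equivalences (F4) for the colours $y_j$. So $\theta_B$ is an equivalence for free algebras, and hence for all algebras.

By (F3), the algebra $*\sqcup F(t)$ is the free $(\cQ\otimes\mathbb{E}_0)$-algebra on $t$. By (F4) for that operad, $D(*)$ is its space of unary operations from $a$ to $b$. Thus $\Map_{L\cQ}(a,b)\simeq M\otimes *$, which is the required colimit. For $\cQ=P_A$ the category of elements of $M$ is $\cE_A(a,b)$.
\end{proof}

\section{Localizations and Segal conditions}\label{sec:loc}

We prove the localization theorem for dendroidal spaces, and then apply it to presheaves and algebras.

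\subsection{The localization theorem}

Let $X$ be a dendroidal space. The slices of $\Omega/X$ are the categories $\Omega/T$. By Lemma~\ref{lem:slices}, the equivalence $\Tw(T)\simeq\Sub(T)$ and Lemma~\ref{lem:L}, the colimit of the sequences \eqref{eq:trees} over all $T\to X$ is a natural sequence
\begin{equation}\label{eq:X}
\Omega/X\longrightarrow\Tw(X)\longrightarrow LX.
\end{equation}
The first functor sends a tree of operations to its composite. The second sends an operation to its output colour.

\begin{definition}
A morphism of $\Tw(X)$ is \emph{upper} if it is equivalent, as an arrow, to the image of an upper morphism of $\Tw(T)$ under some map $T\to X$.
\end{definition}

These are, up to equivalence, the images of the root preserving morphisms of $\Omega/X$. For a set-operad they are, up to isomorphism, the upper morphisms of Section~\ref{sec:discrete}: such a morphism comes from the tree formed by its source and its upper vertices.

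\begin{theorem}\label{thm:dendroidal}
For any dendroidal space $X$:
\begin{enumerate}
\item[(1)] $\Omega/X\to\Tw(X)$ is the localization by the active morphisms;
\item[(2)] $\Omega/X\to LX$ is the localization by the root preserving morphisms;
\item[(3)] $\Tw(X)\to LX$ is the localization by the upper morphisms.
\end{enumerate}
\end{theorem}
\begin{proof}
First let $X=T$ be a tree. The functor $\im$ is left adjoint to the full inclusion $\Sub(T)\to\Omega/T$. It inverts active morphisms, and the unit $S\to\im f$ at an object $f:S\to T$ is active. So (1) holds by Lemma~\ref{lem:loc}(a).

For an edge $e$ let $T_e$ be the largest subtree with root $e$. A subtree lies in $T_e$ if and only if its root is $\leq e$. Thus $e\mapsto T_e$ is a fully faithful right adjoint of $\Omega/T\to E(T)$. The latter functor inverts root preserving morphisms, and the units are root preserving. So (2) holds, again by Lemma~\ref{lem:loc}(a).

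For general $X$ the sequence \eqref{eq:X} is the colimit of the sequences \eqref{eq:trees}. An active or root preserving morphism $S\to T\to X$ is the image of a morphism of the same kind in $\Omega/T$. Hence (1) and (2) follow from Lemma~\ref{lem:loc}(b), and (3) follows from Lemma~\ref{lem:loc}(c).
\end{proof}

\subsection{Presheaves and algebras}

\begin{definition}
A map $Y\to X$ of dendroidal spaces is \emph{culf} if for every active morphism $S\to T$ the map $Y(T)\to X(T)\times_{X(S)}Y(S)$ is an equivalence.
\end{definition}

\begin{corollary}\label{cor:culf}
The $\infty$-category $\Psh(\Tw(X))$ is equivalent to the $\infty$-category of culf maps over $X$. If a presheaf $G$ corresponds to $Y\to X$, then $\Tw(Y)\simeq\Tw(X)/G$. A morphism of $\Tw(Y)$ is upper if and only if its image in $\Tw(X)$ is upper.
\end{corollary}
\begin{proof}
Under the equivalence $\Psh(\Omega)/X\simeq\Psh(\Omega/X)$, culf maps correspond to presheaves that invert active morphisms. So the first claim is Theorem~\ref{thm:dendroidal}(1). The category $\Omega/Y$ is the pullback of $\Tw(X)/G$ to $\Omega/X$. By Lemma~\ref{lem:loc}(d) its localization by the active morphisms is $\Tw(X)/G$, and by the theorem this localization is $\Tw(Y)$. The last claim follows from the same pullback square, since a morphism of $\Omega/Y$ is root preserving exactly when its image in $\Omega/X$ is.
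\end{proof}

Left fibrations are culf, because active morphisms are bijective on leaves. Thus an $\cO$-algebra $A$ gives a presheaf over $\Tw(\cO)$, also denoted by $A$. Its value on an operation with inputs $c_1,\dots,c_n$ is $\prod_iA(c_i)$. A morphism of $\Tw(\cO)/A$ is called upper if it lies over an upper morphism.

\begin{theorem}\label{thm:algebras}
For any $\infty$-operad $\cO$ and any $\cO$-algebra $A$ in spaces, the functor $\Omega/\cO_A\to\Tw(\cO)/A$ is the localization by the active morphisms, and the functor $\Tw(\cO)/A\to\Tw^h_\cO(A)$ is the localization by the upper morphisms.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:culf} we have $\Tw(\cO)/A\simeq\Tw(\cO_A)$, compatibly with upper morphisms. Apply Theorem~\ref{thm:dendroidal} to $X=N\cO_A$.
\end{proof}

For an operation $p$ of $\cO$ the leaves of its corolla give morphisms $id_{c_i}\to p$ in $\Tw(\cO)$. For composable operations $p$ and $q$ the tree with two vertices gives a square with corners $id_c$, $p$, $q$ and $p\circ_iq$. As in the discrete case, a presheaf $G$ is \emph{single-object Segal} if all the maps $G(p)\to\prod_iG(id_{c_i})$ are equivalences. It is \emph{2-Segal} if it sends all these squares to pullbacks.

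\begin{corollary}\label{cor:segal}
The $\infty$-category of single-object Segal presheaves over $\Tw(\cO)$ is equivalent to $\Alg_\cO$. The $\infty$-category of 2-Segal presheaves is equivalent to that of maps of $\infty$-operads $\cO'\to\cO$ with culf nerve.
\end{corollary}
\begin{proof}
Let $G$ correspond to a culf map $Y\to X=N\cO$. Then $G$ is single-object Segal if and only if the left fibration condition holds on corollas. Every tree receives an active map from a corolla, so this is equivalent to the condition on all trees. Now apply (F2).

Since $X$ is Segal, $Y$ is Segal if and only if for every map $R\cup_eS\to X$ the square of fibres of $Y$ over $\eta$, $R$, $S$, $R\cup_eS$ is a pullback. This square of trees receives a map with active components from the analogous square in which $R$ and $S$ are corollas. So $Y$ is Segal if and only if $G$ is 2-Segal. In that case $Y$ is complete. Indeed, by the culf condition for $C_1\to\eta$, the space $Y(\eta)$ is the union of the components of $Y(C_1)$ that lie over equivalences of $\cO$, and these components contain all equivalences of $Y$.
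\end{proof}

\section{Set-operads}\label{sec:set}

We determine when the derived twisted arrow category of an algebra in sets is the ordinary one, and show that otherwise it can be arbitrary.

\subsection{Comparison with the ordinary category}\label{sec:compare}

\begin{proposition}\label{prop:compare}
Let $A$ be an algebra over a set-operad $P$. The category $\Tw_P(A)$ is the homotopy category of $\Tw^h_P(A)$, and $ev$ is the composite $\Tw(P)/A\to\Tw^h_P(A)\to\Tw_P(A)$. Thus $ev$ is the localization by the upper morphisms if and only if all spaces $|\cE_A(a,b)|$ are discrete.
\end{proposition}
\begin{proof}
Let $Q$ be a set-operad and $C$ an ordinary category. A map $\phi:Q\to C^\amalg$ assigns to each operation $q$ a morphism $\phi_i(q)$ for each input $i$. Substitution into the other inputs does not change $\phi_1(q)$, and $\phi_1(q\circ_1q')=\phi_1(q)\phi_1(q')$. So $\phi_1$ is a functor $\Tw_Q(*)\to C$. Conversely, such a functor defines $\phi$, with $\phi_i(q)$ its value on $q$ with the $i$-th input moved to the front. This correspondence is compatible with natural isomorphisms. By Lemma~\ref{lem:L}, the homotopy category of $LQ$ is $\Tw_Q(*)$.

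The two functors $\Tw(Q)\to\Tw_Q(*)$ in question are natural in $Q$. When $Q$ is a tree, both are the root functor to a poset. Since $\Tw(Q)=\colim_{T\to N_dQ}\Tw(T)$, they agree for all $Q$. Take $Q=P_A$. The last claim follows from Theorem~\ref{thm:algebras} and Proposition~\ref{prop:maps}.
\end{proof}

For $a\in A(c)$, the disjoint union of the categories $\cE_A(a,b)$ over $b\in A(d)$ is the category of elements of the functor $(x,m)\mapsto A^x$ on $\Env(P)/M_{c,d}$. Therefore
\begin{equation}\label{eq:tensor}
\coprod_{b\in A(d)}|\cE_A(a,b)|\simeq M_{c,d}\otimes A.
\end{equation}
If $P$ is canonically decomposable, the right side is a disjoint union of sets $A^x$, and we recover \cite[Corollary 4.6]{Bur}.

\subsection{The criterion}

Let $P_{>0}$ be the suboperad of operations of positive arity, and $P(0)$ the algebra of constants. An algebra $A$ \emph{separates constants} if $P(0)\to A$ is injective in each colour. This is automatic when $P$ has at most one constant of each colour.

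\begin{definition}
A set-operad $P$ is \emph{well-founded} if there is no infinite sequence $p_0,p_1,\dots$ of operations of positive arity with $p_k=p_{k+1}\circ f_k$, where all $f_k$ are non-invertible morphisms of $\Env(P_{>0})$.
\end{definition}

\begin{example}
If all unary operations are invertible, then $P$ is well-founded, since the arity of $p_k$ would decrease. More generally, suppose that $P_{>0}$ has an additive grading by $\mathbb{N}$ whose operations of degree $0$ are unary and invertible. Then the degree of $p_k$ would decrease. This covers the operads that satisfy the Reedy criterion of \cite{Bur}, including the graph-substitution operads considered there.
\end{example}

\begin{theorem}\label{thm:criterion}
For a well-founded set-operad $P$ the following are equivalent.
\begin{enumerate}
\item[(a)] For every algebra $A$ that separates constants, $ev:\Tw(P)/A\to\Tw_P(A)$ is the localization by the upper morphisms.
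\item[(b)] For every algebra $A$ that separates constants, all components of all spaces $|\cE_A(a,b)|$ are simply connected.
\item[(c)] The operad $P_{>0}$ is canonically decomposable.
\end{enumerate}
The implication (c)$\Rightarrow$(a) holds for every set-operad.
\end{theorem}

The implication (a)$\Rightarrow$(b) follows from Proposition~\ref{prop:compare}. We prove the other two by a sequence of lemmas. By \eqref{eq:tensor}, the first lemma gives (c)$\Rightarrow$(a).

\begin{lemma}
If $P_{>0}$ is canonically decomposable and $A$ separates constants, then all spaces $M_{c,d}\otimes A$ are discrete.
\end{lemma}
\begin{proof}
For a list $x$ of length $k$ and $I\subseteq\{1,\dots,k\}$ let $h_x^I\subseteq h_x$ consist of the morphisms whose components indexed by $I$ are constants. Let $\partial h_x$ be the union of the $h^I_x$ with $I\neq\emptyset$. Since $h_x^I\cap h_x^J=h_x^{I\cup J}$, this union is also the homotopy colimit over $I\neq\emptyset$. The presheaf $h^I_x$ is a coproduct of copies of $h_{x\setminus I}$, one for each choice of constants. So
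\[h_x^I\otimes A=\prod_{i\in I}P(;x_i)\times\prod_{i\notin I}A(x_i).\]
As $A$ separates constants, these are subsets of $A^x$, and they intersect by the same rule. Their homotopy colimit is their union. Thus $\partial h_x\otimes A\to h_x\otimes A$ is an injection of sets.

Let $M=M_{c,d}$. Every element of $M$ is uniquely of the form $q\cdot f$, with $q\in M(x_q)$ a generator and $f$ in $\Env(P_{>0})$. Let $M_k$ consist of the elements for which $x_q$ has length at most $k$. Morphisms of $\Env(P_{>0})$ are surjective on index sets, so $M_k(y)=M(y)$ for all lists $y$ of length at most $k$.

Let $x_q$ have length $k$. A morphism $f$ in $\partial h_{x_q}$ factors as $\iota f'$, where $f'$ is in $\Env(P_{>0})$ and $\iota$ inserts at least one constant. The source of $\iota$ has length less than $k$, so $q\cdot\iota$ and $q\cdot f$ lie in $M_{k-1}$. It follows that each $M_k$ is a subpresheaf over $\Env(P)$. By uniqueness of the decomposition, $M_k$ is the pushout of
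\[M_{k-1}\longleftarrow\coprod_q\partial h_{x_q}\longrightarrow\coprod_qh_{x_q},\]
where $q$ runs over the generators with $x_q$ of length $k$. The right map is injective, so this is a homotopy pushout. Hence $M_k\otimes A$ is obtained from $M_{k-1}\otimes A$ by adding isolated points. Since $M_{-1}=\emptyset$ and $M=\bigcup_kM_k$, the space $M\otimes A$ is discrete.
\end{proof}

\begin{lemma}
If $P$ satisfies (b), then so does $P_{>0}$.
\end{lemma}
\begin{proof}
Let $B$ be a $P_{>0}$-algebra. The colourwise disjoint union $A=P(0)\sqcup B$ is a $P$-algebra. To apply an operation, we first substitute into it those arguments that are constants, and then apply the result to the remaining arguments, if there are any. This algebra separates constants.

For $a,b\in B$ the category $\cE_B(a,b)$ is a full subcategory of $\cE_A(a,b)$. Given an object $(m;\vec a)$ of the latter, let $\vec b$ be the list of entries of $\vec a$ that lie in $B$, and let $\iota$ insert the other entries. Any morphism to $(m;\vec a)$ from an object of $\cE_B(a,b)$ has exactly these constants as its components of arity $0$. So it factors uniquely through $\iota:(m\cdot\iota;\vec b)\to(m;\vec a)$. The inclusion therefore has a right adjoint and induces an equivalence of classifying spaces.
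\end{proof}

For the rest of the proof we may assume that $P$ has no constants, is well-founded and satisfies (b). Call an operation \emph{invertible} if it is unary and invertible. We use the following property.
\begin{itemize}
\item[$(\dagger)$] If a composite of operations is invertible, then all of them are invertible.
\end{itemize}
Indeed, all of them are unary. If the property failed, there would be non-invertible $f$ and $g$ with $gf=id$. The sequence $id,g,id,g,\dots$ would then contradict well-foundedness.

Fix $c,d$ and let $\cD=\Env(P)/M_{c,d}$. Its morphisms have the form $f:m\cdot f\to m$. We must show that each component of $\cD$ has a terminal object.

\begin{lemma}\label{lem:link}
For $m\in\cD$ let $K=m/\cD$, and let $K^\circ$ be its full subcategory on the non-invertible morphisms from $m$. Then $K^\circ$ is empty or connected.
\end{lemma}
\begin{proof}
Let $m\in P(c,x_1,\dots,x_n;d)$. Let $F$ be the free algebra in sets on generators $t,v_1,\dots,v_n$ of colours $c,x_1,\dots,x_n$. Let $G\subset F$ consist of the elements $u(v_i)$ with $u$ invertible. Double these elements:
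\[A=(F\setminus G)\sqcup(G\times\{\pm1\}).\]
Operations act as in $F$; invertible operations preserve signs, and all other operations forget them. By $(\dagger)$ a value in $G$ arises only from an invertible operation applied to an element of $G$. So $A$ is an algebra.

Put $b=m(t,v_1,\dots,v_n)$. In an object $(m';\vec a)$ of $\cE_F(t,b)$ the entries of $\vec a$ together use each $v_i$ exactly once and do not use $t$. Thus $\vec a=f(v_1,\dots,v_n)$ for a unique $f$, and $m=m'\cdot f$. This identifies $\cE_F(t,b)$ with $K$. Let $I(f)\subseteq\{1,\dots,n\}$ be the set of inputs of the invertible components of $f$. Then $\cE_A(t,b)$ is the category of elements of the functor $f\mapsto\{\pm1\}^{I(f)}$ on $K$. The sets $I(f)$ decrease along morphisms, and morphisms act by projections. Therefore
\[H_*(|\cE_A(t,b)|;\mathbb{Q})=H_*\bigl(K;\mathbb{Q}[\{\pm1\}^{I(-)}]\bigr).\]

The group $\{\pm1\}^n$ acts on the coefficient functor. Consider the direct summand on which it acts by the product of all $n$ signs. This summand is $\mathbb{Q}$ when $I(f)=\{1,\dots,n\}$, that is when $f$ is invertible, with identity transition maps. It is $0$ on $K^\circ$. No morphism leads out of $K^\circ$, so the chain complex of this summand is the relative chain complex of the pair $(K,K^\circ)$. By (b) we get $H_1(K,K^\circ;\mathbb{Q})=0$. As $K$ has an initial object, $K^\circ$ has at most one component.
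\end{proof}

Call an object of $\cD$ \emph{irreducible} if all morphisms from it are invertible. By well-foundedness every object has a morphism to an irreducible object.

\begin{lemma}\label{lem:aut}
An irreducible object $r$ has no non-trivial automorphisms.
\end{lemma}
\begin{proof}
Let $B$ have two elements $0$ and $1$ of each colour. Let invertible operations preserve these labels, and let all other operations take the value $0$. By $(\dagger)$ this is an algebra. Consider the object $(r;1,\dots,1)$ of $\cE_B(0,0)$. Morphisms from it are invertible, because $r$ is irreducible. Morphisms to it are invertible, because only invertible operations take the value $1$. Its component is therefore a groupoid with fundamental group $\Aut(r)$. This group is trivial by (b).
\end{proof}

\begin{proof}[Proof of (b)$\Rightarrow$(c)]
We claim that any two morphisms from $m$ to irreducible objects are isomorphic in $m/\cD$. This is clear if $m$ is irreducible. Otherwise both morphisms are objects of $K^\circ$. By well-founded induction we may assume the claim for the target $m'$ of each object $f:m\to m'$ of $K^\circ$. Then the composites of $f$ with morphisms from $m'$ to irreducible objects lie in a single isomorphism class $\nu(f)$. If there is a morphism $f\to f'$ in $K^\circ$, then $\nu(f)=\nu(f')$. By Lemma~\ref{lem:link} the function $\nu$ is constant. When $m'$ is irreducible, $\nu(f)$ is the class of $f$, so the claim follows.

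Thus each object maps to exactly one isomorphism class of irreducible objects, and this class is constant on components of $\cD$. By the claim and Lemma~\ref{lem:aut}, the morphism to a given irreducible object is unique. So each component has a terminal object, and $M_{c,d}$ is a coproduct of representable presheaves.
\end{proof}

\subsection{Examples}\label{sec:examples}

\begin{example}
Condition (c) is strictly weaker than canonical decomposability. Let $P$ be the operad of unital magmas. Then $P_{>0}$ is the free operad of binary trees. It is canonically decomposable: the generators are the trees with all vertices on the path from the first leaf to the root, and with the other leaves ordered along this path. There is one constant, so $ev$ is the localization for every unital magma.

The operad $P$ itself is not canonically decomposable. Substituting the unit into all inputs but the first turns any operation into the identity, so the presheaf $M_{c,c}$ is connected. It is not representable, since the distance from the first leaf to the root in $q\cdot f$ is at most that in $q$.
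\end{example}

\begin{example}
The algebras in Theorem~\ref{thm:criterion} have to separate constants. Let $P$ have colours $a,b,z$, an operation $h\in P(a,z;b)$ and constants $u_0,u_1$ of colour $z$, with the single relation $h(-,u_0)=h(-,u_1)$. Denote this unary operation by $g$. The operad $P$ is well-founded, and $P_{>0}$ is free on $g$ and $h$, so (c) holds. For the terminal algebra the category $\cE_*(a,b)$ consists of two parallel arrows $g\rightrightarrows h$. Its classifying space is a circle.
\end{example}

\begin{example}\label{ex:PJ}
For a small category $J$ let $P_J$ have as colours the objects of $J$ and two more colours $a,b$. Its operations are the identities, the morphisms of $J$, one operation $(a,j)\to b$ for each object $j$, and the transposes of these. Then $M_{a,b}\otimes A$ is the homotopy colimit of the restriction of $A$ to $J$. All other presheaves $M_{c,d}$ are coproducts of representable presheaves.

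For $J=(\mathbb{N},\leq)$ these homotopy colimits are discrete, but $J$ has no terminal object. So (a) holds and (c) fails, and well-foundedness cannot be omitted.

For a finite poset $J$ with $|J|\simeq S^2$ the operad $P_J$ is finite, and the space of morphisms from $a$ to $b$ in the localization of $\Tw(P_J)$ by the upper morphisms is $S^2$.
\end{example}

\begin{remark}\label{rem:correction}
Theorem 4.4 of \cite{Bur} describes the localization as the $(2,1)$-category obtained from $\mathbb{T}_P(A)$ by inverting the 2-morphisms. The last example shows that this is false as stated. The Hom-categories have to be replaced by their classifying spaces, as in \cite[Lemma 4.1]{Bur}, and not by their fundamental groupoids. The result for canonically decomposable operads is not affected.
\end{remark}

\subsection{Realization of \texorpdfstring{$\infty$}{infinity}-categories}

Call an $\infty$-operad \emph{rigid} if its free algebra in spaces on any coloured set is discrete in each colour. An ordinary category is rigid, since its free algebras are coproducts of representable functors. A rigid operad has discrete spaces of operations. Indeed, by (F4) the space $\cO(c_1,\dots,c_n;d)$ is a union of components of the free algebra on $n$ generators of colours $c_i$.

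\begin{lemma}\label{lem:free}
If $\cO'$ is obtained from a rigid operad $\cO$ by freely adjoining a set of operations between existing colours, then $\cO'$ is rigid.
\end{lemma}
\begin{proof}
Let the new operations $s$ have lists of inputs $x_s$ and outputs $d_s$. For an $\cO$-algebra $B$ let $HB$ be the coloured space $\coprod_sB^{x_s}$, with the $s$-th summand in colour $d_s$. Let $V$ be a coloured set. An $\cO'$-algebra with a map from $V$ is the same as an $\cO$-algebra $B$ with a map $\Psi B\to B$, where $\Psi B=F(V\sqcup HB)$.

The functor $\Psi$ preserves sequential colimits. By Ad\'amek's theorem (\cite{Ada}; for $\infty$-categories see \cite[\S4]{GHK}), the initial such $B$ is the colimit of
\[F(\emptyset)\to\Psi F(\emptyset)\to\Psi^2F(\emptyset)\to\cdots.\]
By induction each term is free on a coloured set and so is discrete. Hence the colimit is discrete.
\end{proof}

The next lemma inverts morphisms of $L\cO$ without creating higher homotopy in $\cO$.

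\begin{lemma}\label{lem:step}
Let $\cO$ be rigid and $W$ be a set of unary operations. There is a map $\cO\to\cO'$ to a rigid operad and a set $W'$ of unary operations of $\cO'$ such that $L\cO\to L\cO'$ inverts $W$ and the composite
\[L\cO[W^{-1}]\to L\cO'\to L\cO'[W'^{-1}]\]
is an equivalence.
\end{lemma}
\begin{proof}
For each $f:a\to b$ in $W$ freely adjoin unary operations $g_f,g'_f:b\to a$ and constants of colours $a$ and $b$. The resulting operad $\cO_1$ is rigid by Lemma~\ref{lem:free}.

Let $s=(k_0,k_1)$ run over the family of pairs $(g_ff,id_a)$ and $(fg'_f,id_b)$. Each is a pair of endomorphisms of a colour $c_s$, which has a chosen constant $w_s$. For each $s$ freely adjoin to $\cO_1$ a colour $z_s$, a binary operation $h_s:(c_s,z_s)\to c_s$, two constants $u_{s,0},u_{s,1}$ of colour $z_s$, and two paths
\[h_s(-,u_{s,0})\simeq k_0,\qquad h_s(-,u_{s,1})\simeq k_1.\]
All these steps are pushouts of $\infty$-operads. Call the result $\cO'$, and let $W'$ consist of the operations $h_s(w_s,-):z_s\to c_s$.

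We compute $L\cO'$ by Lemma~\ref{lem:L}. Adjoining a constant does not change $L$, since $E(C_0)$ is a point. Adjoining a colour, a unary operation, or a path between unary operations has the same effect on $L$. Adjoining $h_s$ adds two free arrows $h_s^1:c_s\to c_s$ and $h_s^2:z_s\to c_s$. Both operations $h_s(-,u_{s,i})$ are sent to $h^1_s$, and $h_s(w_s,-)$ is sent to $h^2_s$. A free arrow $h^1_s$ with paths to $k_0$ and to $k_1$ amounts to a path from $k_0$ to $k_1$.

Thus we have freely given each $f\in W$ a left inverse and a right inverse. The space of such data on a morphism is contractible if the morphism is invertible, and is empty otherwise. So $L\cO'$ is $L\cO[W^{-1}]$ with new objects $z_s$ and free arrows $h^2_s:z_s\to c_s$. Inverting these arrows gives back $L\cO[W^{-1}]$.

It remains to show that $\cO'$ is rigid. An $\cO'$-algebra consists of an $\cO_1$-algebra $B$, spaces $Z_s$ under $\{0,1\}$, and maps $Z_s\to\Map(B(c_s),B(c_s))$ that extend $(k_0,k_1)$. Take a set $V$ of generators of old colours and sets $V_s$ of generators of colours $z_s$. Put $Z_s=\{0,1\}\sqcup V_s$. Let $\cO_2$ be obtained from $\cO_1$ by freely adjoining one unary operation $c_s\to c_s$ for each element of each $V_s$. Let $B$ be the free $\cO_2$-algebra on $V$. It is discrete by Lemma~\ref{lem:free}, and $(B,Z_s)$ is an $\cO'$-algebra.

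A map from this algebra to $(B',Z'_s)$ consists of maps $V_s\to Z'_s$, which make $B'$ an $\cO_2$-algebra, and of a map of $\cO_2$-algebras $B\to B'$. The latter is the same as a map $V\to B'$. So the discrete algebra $(B,Z_s)$ is free on the given generators.
\end{proof}

\begin{theorem}\label{thm:realization}
For every small $\infty$-category $\cC$ there is a set-operad $P$ such that $\cC$ is equivalent to $\Tw^h_P(*)$, the localization of $\Tw(P)$ by the upper morphisms.
\end{theorem}
\begin{proof}
By \cite{BK}, $\cC$ is the localization of a small ordinary category $\cQ_0$ by a set of morphisms $W_0$. As an operad $\cQ_0$ is rigid. It is a colimit of linear trees, so $L\cQ_0\simeq\cQ_0$. Applying Lemma~\ref{lem:step} repeatedly, we get rigid operads $\cQ_0\to\cQ_1\to\cdots$ with sets $W_n$. Let $\cQ$ be their colimit. Then $L\cQ$ is the colimit of
\[L\cQ_0\to L\cQ_0[W_0^{-1}]\to L\cQ_1\to L\cQ_1[W_1^{-1}]\to\cdots.\]
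The functors between the localized terms are equivalences, so $L\cQ\simeq\cC$.

The Segal and completeness conditions are preserved by filtered colimits. So the spaces of operations of $\cQ$ are filtered colimits of those of the $\cQ_n$, and are discrete. Thus $\cQ$ is equivalent to a set-operad $P$, its homotopy operad. Now apply Theorem~\ref{thm:algebras} to the terminal algebra.
\end{proof}

\appendix
\section{Category theory}\label{sec:app}

A functor $\lambda:\cC\to\cD$ is the \emph{localization by $W$} if, for every $\cE$, restriction $\lambda^*:\Fun(\cD,\cE)\to\Fun(\cC,\cE)$ is fully faithful and its image consists of the functors that invert $W$. The following facts are standard.

\begin{lemma}\label{lem:loc}
\begin{enumerate}
\item[(a)] Let $\lambda$ have a fully faithful right adjoint. If $\lambda$ inverts $W$, and $W$ contains all components of the unit, then $\lambda$ is the localization by $W$.
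\item[(b)] A colimit of localizations $\cC_i\to\cD_i$ by classes $W_i$ is the localization by the union of the images of the $W_i$.
\item[(c)] If $\lambda$ is a localization and $\mu\lambda$ is the localization by $W$, then $\mu$ is the localization by $\lambda(W)$.
\item[(d)] If $\lambda:\cC\to\cD$ is the localization by $W$ and $G$ is a presheaf over $\cD$, then $\cC/\lambda^*G\to\cD/G$ is the localization by the morphisms over $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\rho$ be the right adjoint. The counit of the adjunction $\rho^*\dashv\lambda^*$ is invertible, so $\lambda^*$ is fully faithful. A functor $H$ that inverts the units is equivalent to $H\rho\lambda$.

(b) The functor $\Fun(-,\cE)$ turns the colimit into a limit of fully faithful functors. Such a limit is fully faithful, and membership in its image can be checked for each $i$.

(c) Both $\lambda^*$ and $\lambda^*\mu^*$ are fully faithful, so $\mu^*$ is. A functor $H$ lies in its image if and only if $H\lambda$ inverts $W$.

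(d) Restriction embeds $\Psh(\cD/G)\simeq\Psh(\cD)/G$ fully faithfully into $\Psh(\cC/\lambda^*G)\simeq\Psh(\cC)/\lambda^*G$. The image consists of the maps $H\to\lambda^*G$ such that $H$ inverts $W$. Since $\lambda^*G$ inverts $W$, this can be checked on fibres. So the comparison functor from the localization of $\cC/\lambda^*G$ to $\cD/G$ induces an equivalence on presheaves, and hence is fully faithful. It is essentially surjective because $\lambda$ is.
\end{proof}

\begin{lemma}\label{lem:slices}
Every small $\infty$-category $\cC$ is the colimit of its slices $\cC/c$.
\end{lemma}
\begin{proof}
The fibre of $\Map([n],\cC/c)\to\Map([n],\cC)$ over $\sigma$ is $\Map(\sigma(n),c)$. Its colimit over $c$ is contractible. So the statement holds already for the associated simplicial spaces.
\end{proof}

\end{document}
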